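\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pf}{\par\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{The determinant of the adjacency matrix\\
of quadriculated regions with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The numbers of even and odd domino tilings of a quadriculated disk differ by
at most one. We find the limit law of this difference for a region with holes,
refined by a random $p\times q$ mesh with $p\le q\le N$. When nonzero, its
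absolute value is asymptotically log-normal and of size $N^{\Lambda+o(1)}$.
The exponent $\Lambda$ is a positive rational number, a sum of Lyapunov
exponents of the Teichm\"uller flow; for a rectangular frame it is $2/3$.
We also compute the Smith form of the black-to-white matrix of any region in
time polynomial in the binary description of its corners.
\end{abstract}

\section{Introduction}

A \textit{region} is a compact connected surface with boundary $P\subset\RR^2$
which is a union of unit squares with vertices in $\ZZ^2$. We write $h$ for its
number of holes. A point of $\ZZ^2$ is \textit{white} if the sum of its
coordinates is even, and \textit{black} otherwise. The \textit{black-to-white
matrix} $B_V$ of a finite set $V\subset\ZZ^2$ has a row for each black point
and a column for each white point of $V$. An entry is $1$ if the two points are
at distance one, and $0$ if not. The unit squares centered at the points of $V$
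form a polyomino, and the nonzero terms of $\det B_V$ correspond to its domino
tilings. Thus $\det B_V$ is the number of even tilings minus the number of odd
ones.

For positive integers $p$ and $q$, let $P_{p,q}$ be the image of $P$ under
$(x_1,x_2)\mapsto(px_1,qx_2)$, let $V_{p,q}$ be the set of lattice points in
its interior, and put
\[ D(p,q)=|\det B_{V_{p,q}}|. \]
We take $D(p,q)=0$ if the matrix is not square and $D(p,q)=1$ if $V_{p,q}$ is
empty. For the unit square the polyomino is a $(p-1)\times(q-1)$ rectangle, and
$D(p,q)$ is $1$ or $0$ according to whether $p$ and $q$ are coprime.

Deift and Tomei \cite{DT} proved that without holes the determinant is always
$0$ or $\pm1$. Saldanha and Tomei \cite{ST} explained this by a triangular
factorization over $\ZZ$, which also shows that the cokernel is free. In the
presence of holes every value occurs \cite[Section 2]{STo}. Our main result
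says which values are typical.

\begin{theo}\label{theo:law}
Let $P$ be a region with at least one hole, and suppose that $D$ is not
identically zero. Let
\[ \Omega_N=\{(p,q):\ 1\le p\le q\le N,\ D(p,q)\ne0\}. \]
Then $|\Omega_N|/N^2$ has a positive limit. There are a rational number
$\Lambda>0$ and a real number $\sigma>0$ such that, for $(p,q)$ uniformly
distributed in $\Omega_N$,
\[ \frac{\log D(p,q)-\Lambda\log N}{\sigma\sqrt{\log N}} \]
converges in distribution to a standard normal variable as $N\to\infty$.
\end{theo}

Two copies of $P$ glued along the boundary form a square-tiled flat surface $S$
of genus $h$. The exponent $\Lambda$ is the sum of the $h$ largest Lyapunov
exponents of the Hodge bundle $H^1(S;\RR)$ over the Teichm\"uller curve of $S$.
By the formulas of Eskin, Kontsevich and Zorich \cite{EKZ}, it can be found by
a finite computation:
\begin{equation}\label{eq:Lambda}
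\Lambda=\frac{5n_3-9n_1}{72}+\mu .
\end{equation}
Here $n_1$ and $n_3$ count the convex and the reflex corners of $P$, and $\mu$
is the average, over the finite $\SL_2(\ZZ)$-orbit of $S$, of the sum of the
ratios height/circumference of the horizontal cylinders.

\begin{coro}\label{coro:frame}
Let $P$ be a rectangle with a concentric rectangular hole, with $D\not\equiv0$.
For every $\epsilon>0$, all but $o(N^2)$ pairs in $\Omega_N$ satisfy
\[ N^{2/3-\epsilon}\le D(p,q)\le N^{2/3+\epsilon}. \]
\end{coro}

For example, the corollary applies to the $(3p-1)\times(3q-1)$ rectangles with
a central $(p+1)\times(q+1)$ hole. These come from
$P=[0,3]^2\setminus(1,2)^2$, for which $D(1,1)=1$. The number $2/3$ is the
Lyapunov exponent that Delecroix, Hubert and Leli\`evre \cite{DHL} identified
as the diffusion rate of the periodic wind-tree model.

The hypothesis $D\not\equiv0$ holds whenever some $V_{p,q}$ has an odd number
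of tilings. In particular it holds if $P$ has no interior lattice point, as for
the $3\times(2h+1)$ ladder with $h$ unit holes. It cannot be omitted: if all
corners of $P$ lie in $2\ZZ^2$, then $D\equiv0$ by Proposition
\ref{prop:coeff}. We do not compute $\sigma$, and we do not study the sign of
the determinant.

The proof starts from a description of the cokernel. Each square of $P$ has one
diagonal with white endpoints. The \textit{billiard graph} $X$ is the union of
these diagonals, except that the two lines through an interior white point are
regarded as crossing without meeting. There is an obvious map $X\to P$.
Homology has integer coefficients unless otherwise indicated.

\begin{theo}\label{theo:coker}
Let $V$ be the set of interior lattice points of a region $P$. There is an
exact sequence
\[ 0\to\ker B_V^T\to H_1(X)\to H_1(P)\to\coker B_V^T\to\tilde H_0(X)\to0. \]
In particular, at most $h$ entries of the Smith form of $B_V$ differ from
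$0$ and $1$.
\end{theo}

Billiards have appeared in this subject before. Tomei and Vieira \cite{TV}
described the kernel for rectangles. Barkley and Liu \cite{BL} related the
kernel modulo $2$ to branching billiard paths, which are the components of $X$,
and obtained a fast parity algorithm for simply connected regions. Hemmer
\cite{He} treats Young diagrams over any field. For rectangles, Kamio, Koizumi
and Nakazawa \cite{KKN} identify the signed count with a Jacobi symbol. What
Theorem \ref{theo:coker} adds is the map $H_1(X)\to H_1(P)$: the determinant
measures how the trajectories wind around the holes.

On the analytic side, the closest work is the central limit theorem of
Al-Saqban and Forni \cite{AF} for exterior powers of the Kontsevich--Zorich
cocycle. It concerns typical geodesics and assumes strong irreducibility and a
simple top exponent. Along geodesics, positivity of the variance is obtained
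there for the first exterior power only. We need a single matrix coefficient of
the $h$-th exterior power, at rational directions, without these assumptions.
From \cite{AF} we take the idea of correcting the logarithm of the Hodge norm
by a solution of a Poisson equation. The corrected function is a harmonic Bloch
function, of the kind studied by Makarov \cite{Ma}. Gaussian laws over the
rationals for scalar costs of the Euclidean algorithm are due to Hensley and to
Baladi and Vall\'ee; see \cite{BV}.

Section \ref{sect:diags} contains the proof of Theorem \ref{theo:coker}. In
Section \ref{sect:double} we express $D$ as a matrix coefficient of a
representation of a Fuchsian group, and we identify $\Lambda$. Section
\ref{sect:boundary} shows that this coefficient is usually comparable to a
Hodge norm. Section \ref{sect:law} finds the distribution of that norm and
proves Theorem \ref{theo:law}. In Section \ref{sect:boards} we turn to the
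matrix formed by the squares of an arbitrary region and compute its Smith form
in polynomial time from the list of corners (Theorem \ref{theo:algo}).

\section{Diagonals}\label{sect:diags}

The following lemma will be used again in Section \ref{sect:boards}.

\begin{lemma}\label{lemma:complex}
Let $V\subset\ZZ^2$ be finite, and let $Y\subset\RR^2$ be a finite connected
polygonal cell complex with the following properties.
\begin{itemize}
\item[(i)] Each white point of $V$ is a vertex of $Y$ with exactly four edges,
one in each diagonal direction.
\item[(ii)] The $2$-cells of $Y$ correspond bijectively to the black points of
$V$. The cell of $b$ contains a white point $w\in V$ if and only if $|b-w|=1$,
and it then occupies at $w$ the quadrant facing $b$.
\end{itemize}
Let $X$ be obtained from the $1$-skeleton of $Y$ by splitting each white point
of $V$ into two vertices, one for each slope. Then there is an exact sequence
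\[ 0\to\ker B_V^T\to H_1(X)\to H_1(Y)\to\coker B_V^T\to\tilde H_0(X)\to0. \]
\end{lemma}

\pf
For each white $w\in V$, add to $X$ an edge $\varepsilon_w$ from the copy of
$w$ of slope $1$ to the copy of slope $-1$. Attach the $2$-cells as in $Y$,
running along $\varepsilon_w$ at each corner $w$. Call the result $Y'$.
Collapsing the disjoint edges $\varepsilon_w$ is a homotopy equivalence
$Y'\to Y$.

The chain complex of the pair $(Y',X)$ has a generator of degree $2$ for each
black point, a generator of degree $1$ for each white point, and no others.
Traverse the boundary of the cell of $b$ counterclockwise. The slope changes
from $1$ to $-1$ at a horizontal neighbor of $b$, and from $-1$ to $1$ at a
vertical neighbor. So, for adjacent $b$ and $w$, the coefficient of
$\varepsilon_w$ in the boundary of the cell of $b$ is $(-1)^{b_2+w_2}$, where
$b_2$ and $w_2$ are the second coordinates. After changing the signs of some
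generators, the boundary map is $B_V^T$. Since $Y$ is planar, $H_2(Y)=0$, and
the sequence in the statement is the reduced homology sequence of the pair.
\qed

\noindent{\bf Proof of Theorem \ref{theo:coker}: }
The white diagonals cut $P$ into triangles, each with its right angle at a
black point. The four triangles at an interior black point form a tilted
square. The triangles at a black point of $\partial P$ form a fan whose two
extreme legs lie in $\partial P$, and this fan can be pushed onto its
hypotenuses. Hence $P$ deformation retracts onto the union $Y$ of the white
diagonals and the tilted squares, and Lemma \ref{lemma:complex} applies.

The group $\tilde H_0(X)$ is free. Therefore the torsion of $\coker B_V^T$ is
the torsion of a quotient of $H_1(P)\cong\ZZ^h$, which gives the last
assertion.
\qed

An integer matrix is square and nonsingular exactly when its kernel is zero and
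its cokernel is finite. The order of the cokernel is then the absolute value of
the determinant. This gives the following formula.

\begin{coro}\label{coro:det}
If $X$ is connected and $H_1(X)$ has rank $h$, then $B_V$ is square and
\[ |\det B_V|=|\det(H_1(X)\to H_1(P))|. \]
In every other case $B_V$ is either singular or not square.
\end{coro}

\section{The double}\label{sect:double}

Until Section \ref{sect:boards}, we fix a region $P$ with $h\ge1$. Its double
$S$ consists of a front and a back copy of $P$. Let $S_0$ be the quotient of
$\RR^2$ by the maps $w\mapsto\pm w+2m$, $m\in\ZZ^2$. It is a sphere with four
corners, the images of the lattice points. Define $\pi:S\to S_0$ by sending
$(x_1,x_2)$ to the class of $(x_1,x_2)$ on the front, and to the class of
$(x_1,-x_2)$ on the back. The two definitions agree on $\partial P$, and $\pi$
is a covering branched only over the corners of $S_0$.

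Through $\pi$, the surface $S$ acquires flat coordinates $(x_1,x_2)$, defined
up to a common sign and translations in $2\ZZ^2$. A convex corner of $P$
becomes a simple pole of the associated quadratic differential, and a reflex
corner becomes a simple zero.

If $\gamma\in\SL_2(\ZZ)$ is congruent to $I$ modulo $2$, then
$(\gamma^T)^{-1}$ induces a homeomorphism of $S_0$ fixing the corners. Choose a
convex corner of $P$. Let $\Gamma$ be the group of those $\gamma$ for which
this homeomorphism lifts to a homeomorphism $f_\gamma$ of $S$ fixing the chosen
point. The lift is unique, because $\pi$ has local degree one at that point.
There are only finitely many pointed covers of $S_0$ of a given degree branched
over the corners, so $\Gamma$ has finite index in $\SL_2(\ZZ)$. It contains
$-I$, and $\Gamma/\{\pm I\}$ is torsion free.

Let $H=H_1(S;\RR)$, with intersection form $\omega$, and let $\rho(\gamma)$ be
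the action of $f_\gamma$ on $H$ and on $\bigwedge^hH$. For
$a,a'\in\bigwedge^hH$ write $\langle a,a'\rangle$ for
$a\wedge a'\in\bigwedge^{2h}H=\RR$, normalized by the integer lattice. This
pairing is invariant under symplectic maps. We say that $a$ \textit{represents}
an $h$-dimensional subspace if it is the wedge of a basis of that subspace.

The folding map $S\to P$ has a section, so the kernel $L$ of $H\to H_1(P;\RR)$
has dimension $h$. Let $\ell$ be the wedge of a basis of the integer lattice of
$L$. Up to sign, $\langle\ell,\cdot\rangle$ is the map
$\bigwedge^hH\to\bigwedge^hH_1(P;\RR)=\RR$ induced by folding.

\begin{lemma}\label{lemma:L}
The subspace $L$ is Lagrangian and is spanned by the core curves of the
vertical cylinders of $S$. There is $\gamma_0\in\Gamma\setminus\{\pm I\}$
acting trivially on $H$.
\end{lemma}

\pf
The doubles of the vertical chords of $P$ with $x_1\in\frac12+\ZZ$ are disjoint
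closed curves, and their classes lie in $L$. The chords cut $P$ into disks,
since each piece retracts horizontally onto a segment. The curves therefore cut
$S$ into planar pieces, so they span an isotropic subspace of dimension $h$.
This subspace must be $L$. The same holds for horizontal chords.

For a suitable even $n>0$, the matrices
$\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$
lie in $\Gamma$ and act as products of Dehn twists about these vertical and
horizontal curves. Each acts on $H$ as $I+A$ with $A(H)\subset L$ and $A(L)=0$.
Two such maps commute, so we may take for $\gamma_0$ the commutator of the two
matrices.
\qed

\begin{prop}\label{prop:coeff}
If $p$ and $q$ are not coprime, then $D(p,q)=0$. For every primitive column
vector $e\in\ZZ^2$ there is $v_e\in\bigwedge^hH$ such that
\[ D(p,q)=|\langle\ell,\rho(\gamma)v_e\rangle| \]
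whenever $\gamma\in\Gamma$ and $\gamma e=(p,q)$ has positive entries.
\end{prop}

\pf
For a nonzero $e=(p,q)\in\ZZ^2$, let $\phi_e:S\to[0,1]$ be the distance from
$px_1+qx_2$ to $2\ZZ$, in flat coordinates. This is a well defined continuous
surjection. Its zero set $X_e$ is a graph, and $f_\gamma(X_e)=X_{\gamma e}$.

Suppose that $p,q>0$, and stretch $P$ to $P_{p,q}$. Then $X_e$ consists of the
white diagonals of slope $-1$ on the front and those of slope $1$ on the back.
A white point has two preimages in $S$ if it is interior and one if it is on
the boundary. Thus $X_e$ is the billiard graph of $P_{p,q}$, and folding
restricts to its natural map to $P_{p,q}$.

If $e=de'$ with $d\ge2$, then $X_e$ is the preimage under $\phi_{e'}$ of a
finite set containing $0$ and $2/d$. It is disconnected, so $D(p,q)=0$ by
Corollary \ref{coro:det}.

Now let $e$ be primitive. If $X_e$ is connected and $H_1(X_e)$ has rank $h$,
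let $v_e$ be the wedge of the images in $H$ of a basis of $H_1(X_e)$. Otherwise
let $v_e=0$. The formula is Corollary \ref{coro:det} applied to
$X_{\gamma e}=f_\gamma(X_e)$.
\qed

We next recall the Hodge norm; see \cite{Fo,EKZ}. Let $\HH$ be the upper half
plane, with $z=x+iy$. Gradients, distances and the Laplacian
$\Delta=y^2(\partial_x^2+\partial_y^2)$ refer to the metric of curvature $-1$.
Let $S_z$ be $S$ with the holomorphic coordinate $zx_1+x_2$. Then
$f_\gamma:S_z\to S_{\gamma z}$ is biholomorphic.

The Poincar\'e duals of the holomorphic $1$-forms on $S_z$ form a Lagrangian
subspace $F(z)\subset H_\CC$ on which the Hermitian form $i\omega(f,\bar f)$ is
definite. It depends holomorphically on $z$. The \textit{Hodge norm} $\|w\|_z$
of $w\in H$ is the $L^2$ norm of the harmonic form dual to $w$. It induces a
Euclidean norm on $\bigwedge^hH$. We have
\[ F(\gamma z)=\rho(\gamma)F(z),\qquad \|\rho(\gamma)a\|_{\gamma z}=\|a\|_z, \]
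and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\omega(w,f)|\le\|w\|_z\,|\omega(f,\bar f)|^{1/2}
\qquad(w\in H,\ f\in F(z)).
\end{equation}

Each $F(z)$ is the graph of a linear map $F(i)\to\overline{F(i)}$. In
orthonormal bases its matrix $Z(z)$ is holomorphic and has norm less than $1$;
this is the disk model of Siegel space. The wedge $\Phi(z)$ of the
corresponding basis of the graph represents $F(z)$. It is holomorphic, bounded,
and bounded away from $0$. If $a$ represents a real Lagrangian, then
\begin{equation}\label{eq:norm}
\|a\|_z=c\,|\langle a,\Phi(z)\rangle|\,\det(I-Z(z)^*Z(z))^{-1/2},
\end{equation}
with a constant $c>0$. In particular $\langle a,\Phi(z)\rangle$ has no zeros,
so
\[ K(z)=\Delta\log\|a\|_z \]
does not depend on $a$. It follows that $K$ is $\Gamma$-invariant. If the disk
model is centered at $F(z)$ instead of $F(i)$, then $K(z)$ is a positive
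multiple of the squared norm of the derivative of $Z$ at $z$. Thus $K\ge0$, and
$K$ vanishes identically only if $F$ is constant. In the same model, the
Schwarz lemma bounds $K$ and $|\nabla\log\|a\|_z|$ independently of $z$ and
$a$.

Let $\bar K$ be the mean of $K$ over $\Gamma\backslash\HH$, and define
\[ \Lambda=2\bar K. \]
The formula of Kontsevich and Forni \cite{Ko,Fo} says that $2\bar K$ is the sum
of the $h$ largest Lyapunov exponents of the Hodge bundle along the
Teichm\"uller flow on the orbit of $S$. By \cite[Theorem 2]{EKZ}, for a
quadratic differential with singularities of orders $d_j$ this sum is
\[ \frac1{24}\sum_j\frac{d_j(d_j+4)}{d_j+2}+\frac{\pi^2}{3}c_{\rm area}, \]
where $c_{\rm area}$ is the Siegel--Veech constant of the orbit. For a
square-tiled surface, \cite[Theorem 4 and Lemma 1.1]{EKZ} give
$\frac{\pi^2}3c_{\rm area}=\mu$. With $d_j=\pm1$ we obtain \eqref{eq:Lambda},
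so $\Lambda$ is rational.

\begin{lemma}\label{lemma:cusp}
As $y\to\infty$, we have $\|w\|_{iy}\to0$ for all $w\in L$, and
$F(iy)\to L_\CC$. Consequently $\Lambda>0$.
\end{lemma}

\pf
The core of a vertical cylinder is dual to a closed form $\chi(x_1)\,dx_1$
supported in the cylinder. On $S_{iy}$ the squared $L^2$ norm of this form is
$O(1/y)$. Harmonic forms minimize the norm, so Lemma \ref{lemma:L} gives the
first claim. By \eqref{eq:CS}, every limit point of $F(iy)$ is
$\omega$-orthogonal to $L$, and hence equals $L_\CC$. Since $F(z)\neq L_\CC$
for all $z$, the map $F$ is not constant, and $\bar K>0$.
\qed

The next lemma reduces Corollary \ref{coro:frame} to Theorem \ref{theo:law}.
Its proof is the computation made for the wind-tree model in \cite{DHL}.

\begin{lemma}\label{lemma:frame}
If $P$ is a rectangle with a concentric rectangular hole, then $\Lambda=2/3$.
\end{lemma}

\pf
The half turn about the center acts freely on the torus $S$. The quotient $A$
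is a torus with two simple zeros and two simple poles, and it has the same
exponents as $S$. Reflect in the horizontal axis of symmetry and exchange front
and back. This gives an involution of $A$ with derivative $\pm I$. It has fixed
points, and it exchanges the two zeros and the two poles. So $A$ is a double
cover of a flat sphere $\Sigma$ with one simple zero and five simple poles,
branched at four of the poles.

The orientation double cover $\hat A$ is a $(\ZZ/2)^2$-cover of $\Sigma$.
Besides $A$, there are two intermediate double covers. One is the orientation
cover $\hat\Sigma$. The other is the sphere $\Sigma'$ branched at the zero and
the fifth pole. It has one zero of order $4$ and eight simple poles, and its
orientation cover is $\hat A$. Hence
$H_1(\hat A;\RR)=H_1(A;\RR)\oplus H_1(\hat\Sigma;\RR)$.

For the orientation cover of a flat sphere with singularities of orders $d_j$,
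the nonnegative exponents add up to $\frac14\sum_{d_j\text{ odd}}1/(d_j+2)$
\cite[Theorem 2]{EKZ}. This equals $2$ for $\Sigma'$ and $4/3$ for $\Sigma$.
Therefore $\Lambda=2-4/3$.
\qed

\section{Boundary values}\label{sect:boundary}

In this section we show that the coefficient in Proposition \ref{prop:coeff}
rarely suffers from cancellation.

Give $H$ the norm $\|\cdot\|=\|\cdot\|_i$, and fix an orthonormal symplectic
basis $e_1,\dots,e_h,e_1^*,\dots,e_h^*$. A symplectic map can be written as
$g=kdk'$, where $k$ and $k'$ are symplectic isometries, $de_j=s_je_j$,
$de_j^*=s_j^{-1}e_j^*$, and $s_1\ge\dots\ge s_h\ge1$. Put
\[ m(g)=s_1\cdots s_h,\qquad u(g)=k(e_1\wedge\dots\wedge e_h). \]
When $s_h=s_h(g)>1$, the unit vector $u(g)$ is determined up to sign, and
$u(g^{-1})=\pm k'^{-1}(e_1^*\wedge\dots\wedge e_h^*)$. The two largest singular
values of $g$ on $\bigwedge^hH$ are $m(g)$ and $m(g)s_h^{-2}$. Hence
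\begin{equation}\label{eq:rankone}
gv=m(g)\Big(\pm\langle v,u(g^{-1})\rangle\,u(g)+O(s_h^{-2}\|v\|)\Big)
\qquad\textstyle(v\in\bigwedge^hH).
\end{equation}

\begin{lemma}\label{lemma:fatou}
For almost every $\xi\in\RR$, the space $F(z)$ converges, as $z\to\xi$
nontangentially, to the complexification of a real Lagrangian. Let $u_\xi$ be a
unit vector representing this Lagrangian. If $\gamma_n\in\Gamma$ and
$\gamma_ni\to\xi$ nontangentially, then $s_h(\rho(\gamma_n))\to\infty$ and, up
to signs, $u(\rho(\gamma_n))\to u_\xi$.
\end{lemma}

\pf
By Fatou's theorem applied to $Z$, the nontangential limit $F(\xi)$ exists for
almost every $\xi$. Take such a $\xi$ which is irrational. It is not a cusp, so
some sequence $\gamma_ni$ converges to it nontangentially. Fix any such
sequence. For each $z\in\HH$ the points $\gamma_nz$ also converge to $\xi$
nontangentially. Thus
\begin{equation}\label{eq:same}
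\rho(\gamma_n)F(z)\to F(\xi)\qquad\text{for all }z\in\HH.
\end{equation}

Write $\rho(\gamma_n)=k_nd_nk_n'$. From any subsequence we can extract one
along which $k_n\to k$, $k_n'\to k'$, the values $s_1,\dots,s_j$ tend to
infinity, and the remaining ones converge. Here $0\le j\le h$. Decompose
$H=E^+\oplus M\oplus E^-$, where $E^+$ is spanned by $e_1,\dots,e_j$, the space
$E^-$ by $e_1^*,\dots,e_j^*$, and $M$ by the other basis vectors. On $M$ the
maps $d_n$ converge to an invertible map $d_\infty$.

The space $k'F(z)$ meets $E^-_\CC$ trivially, because $\omega(f,\bar f)$
vanishes on $E^-_\CC$. Taking $\omega$-complements, we see that $k'F(z)$
projects onto $E^+_\CC$. The kernel $k'F(z)\cap(M\oplus E^-)_\CC$ of this
projection maps injectively to $M_\CC$. Call its image $G(z)$. The projection
$M\oplus E^-\to M$ preserves $\omega$. So $i\omega(f,\bar f)$ is definite on
the $(h-j)$-dimensional space $G(z)$, and $M_\CC=G(z)\oplus\overline{G(z)}$.

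Choose bases of $k_n'F(z)$ converging to a basis of $k'F(z)$, in which $j$
vectors have $E^+$-components $e_1,\dots,e_j$ and the others have
$E^+$-component zero. Apply $d_n$ and divide the first $j$ vectors by
$s_1,\dots,s_j$. In the limit we get
\[ \rho(\gamma_n)F(z)\to k\big(E^+_\CC\oplus d_\infty G(z)\big). \]
By \eqref{eq:same}, the space $G(z)=G$ does not depend on $z$.

Suppose that $j<h$. Since $k'L$ is Lagrangian,
\[ \dim\big(k'L\cap(M\oplus E^-)\big)=h-j+\dim(k'L\cap E^-). \]
So there is $w\in L$ such that $k'w$ lies in $M\oplus E^-$ and has a nonzero
component $w'$ in $M$. As $w'$ is real, some $f\in G$ has $\omega(w',f)\ne0$.
For each $z$, lift $f$ to a vector $k'f_z\in k'F(z)\cap(M\oplus E^-)_\CC$. Then
\[ \omega(w,f_z)=\omega(w',f),\qquad\omega(f_z,\bar f_z)=\omega(f,\bar f). \]
By \eqref{eq:CS}, $\|w\|_z$ has a positive lower bound independent of $z$. This
contradicts Lemma \ref{lemma:cusp}.

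Hence $j=h$ and $F(\xi)=kE^+_\CC$. This space is real, and it is represented by
the limit of $u(\rho(\gamma_n))$. Since we started from an arbitrary
subsequence, the lemma follows.
\qed

\begin{lemma}\label{lemma:riesz}
Let $v\in\bigwedge^hH$. Suppose that $v$ represents a real Lagrangian, or that
$\langle\ell,\rho(\gamma)v\rangle\ne0$ for some $\gamma\in\Gamma$. Then, for
almost every $\xi$, the function $\langle v,\Phi(z)\rangle$ has a nonzero
nontangential limit at $\xi$, and so $\langle v,u_\xi\rangle\ne0$.
\end{lemma}

\pf
The function is bounded and holomorphic. By the uniqueness theorem of F. and M.
Riesz, it suffices to show that it is not identically zero. In the first case
this follows from \eqref{eq:norm}. In the second case,
$F(\gamma^{-1}(iy))\to\rho(\gamma)^{-1}L_\CC$ by Lemma \ref{lemma:cusp}, and
$\langle v,\rho(\gamma)^{-1}\ell\rangle\ne0$.
\qed

Write $|\gamma|$ for the operator norm of $\gamma\in\Gamma$. Then
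$|\gamma^{-1}|=|\gamma|$, and the distance from $i$ to $\gamma i$ is
$2\log|\gamma|$.

\begin{prop}\label{prop:tight}
Let $v\in\bigwedge^hH$, and suppose that $\langle\ell,\rho(\gamma)v\rangle$ is
not identically zero on $\Gamma$. For every $\epsilon>0$ there is $C$ such
that, for all large $R$, the inequalities
\[ C^{-1}\|\ell\|_{\gamma i}\le|\langle\ell,\rho(\gamma)v\rangle|
\le C\|\ell\|_{\gamma i} \]
fail for at most $\epsilon R^2$ elements $\gamma\in\Gamma$ with
$|\gamma|\le R$.
\end{prop}

\pf
Put $g=\rho(\gamma)$. The upper bound always holds, because
$\langle\ell,gv\rangle=\langle g^{-1}\ell,v\rangle$ and
$\|g^{-1}\ell\|=\|\ell\|_{\gamma i}$.

Give $\partial\HH$ the visual measure from $i$, and fix $\epsilon'>0$. By Lemma
\ref{lemma:riesz} there is $\delta>0$ such that the set
\[ A=\{\xi:\ \min(|\langle\ell,u_\xi\rangle|,|\langle v,u_\xi\rangle|)
\le\delta\} \]
has measure less than $\epsilon'$. Let $s>1$ be a constant to be chosen. Call
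$\gamma$ \textit{bad} if $s_h(g)\le s$ or
$\min(|\langle\ell,u(g)\rangle|,|\langle v,u(g)\rangle|)\le\delta$.

The \textit{shadow} of $\gamma$ is the set of $\xi$ such that the ray from $i$
to $\xi$ passes within distance $1$ of $\gamma i$. Its measure is comparable to
$|\gamma|^{-2}$. The shadows of the elements with $R/2<|\gamma|\le R$ overlap
with bounded multiplicity, since the points of $\Gamma i$ are uniformly
separated.

By Lemma \ref{lemma:fatou}, almost every point lying in the shadows of
infinitely many bad elements belongs to $A$. So, for large $R$, the union of
the shadows of the bad elements with $|\gamma|>R/2$ has measure less than
$\epsilon'$. The number of bad elements with $R/2<|\gamma|\le R$ is then
$O(\epsilon'R^2)$, with a constant depending only on $\Gamma$. Summing over
dyadic ranges gives the same bound for $|\gamma|\le R$, when $R$ is large. As
$|\gamma^{-1}|=|\gamma|$, it also bounds the number of elements whose inverse
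is bad.

If neither $\gamma$ nor $\gamma^{-1}$ is bad, \eqref{eq:rankone} gives
\[ |\langle\ell,gv\rangle|\ge m(g)\big(\delta^2-O(s^{-2})\big)
\ge\tfrac12\delta^2m(g), \]
provided $s$ was chosen large enough. Finally,
$\|\ell\|_{\gamma i}=\|g^{-1}\ell\|\le m(g)\|\ell\|$. We conclude by taking
$\epsilon'$ to be a small multiple of $\epsilon$.
\qed

\section{The limit law}\label{sect:law}

It remains to study the Lipschitz function $U(z)=\log\|\ell\|_z$, first on
horizontal segments and then at Farey fractions.

We use three classical facts about $\SL_2(\RR)/\Gamma$ with its invariant
probability measure. The geodesic flow is ergodic. Every unipotent element
other than $I$ acts ergodically. And, if
\[ g_{x,N}=\begin{pmatrix}N&-Nx\\0&1/N\end{pmatrix} \]
with $x$ uniform in $[0,1]$, then $g_{x,N}\Gamma$ becomes equidistributed as
$N\to\infty$ (see \cite{EM}). Note that $g_{x,N}^{-1}i=x+iN^{-2}$.

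\begin{lemma}\label{lemma:psi}
There is a smooth $\Gamma$-invariant function $\psi$ on $\HH$ with
$\Delta\psi=K-\bar K$ and with bounded gradient.
\end{lemma}

\pf
The quotient $\Gamma\backslash\HH$ is a compact Riemann surface minus finitely
many points. The product of $K-\bar K$ with the hyperbolic area is a finite
signed measure of total mass zero. Let $\psi$ be its potential on the compact
surface. It is smooth away from the punctures and solves the equation.

Near a puncture there is a coordinate $t$ in which the hyperbolic metric is
$|dt|/(r\log(1/r))$, where $r=|t|$. Since $K$ is bounded, the Euclidean
gradient of $\psi$ at $t$ is at most a constant times
\[ 1+\int_{|t'|<1/2}\frac{d^2t'}{|t-t'|\,|t'|^2\log^2|t'|}. \]
The range $|t'|<r/2$ contributes $O(1/(r\log(1/r)))$. The ranges
$r/2\le|t'|\le2r$ and $|t'|>2r$ contribute $O(1/(r\log^2r))$. So the hyperbolic
gradient is bounded.
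\qed

\begin{prop}\label{prop:clt}
There is $\sigma>0$ such that, for $x$ uniform in $[0,1]$,
\[ \frac{U(x+iN^{-2})-\Lambda\log N}{\sigma\sqrt{\log N}} \]
converges in distribution to a standard normal variable.
\end{prop}

\pf
Since $\Delta\log y=-1$, the function
\[ b(z)=U(z)-\psi(z)+\bar K\log y \]
is harmonic, and its gradient is bounded. Put $T=2\log N$, so that
$\bar KT=\Lambda\log N$. By equidistribution, $\psi(x+ie^{-T})$ is bounded in
probability. It therefore suffices to show that $b(x+ie^{-T})/\sqrt T$ tends to
a centered normal variable of positive variance. We first determine the average
of $|\nabla b|^2$ along vertical rays.

Let $\Pi(z,\eta)=y/|z-\eta|^2$ be the Poisson kernel. For almost every
$\eta\in\RR$ define
\[ b_\eta(z)=\log\|u_\eta\|_z-\psi(z)+\bar K\log\Pi(z,\eta). \]
These functions are harmonic, with uniformly bounded gradients. The vectors
$u_{\gamma\eta}$ and $\rho(\gamma)u_\eta$ are proportional, so
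$b_{\gamma\eta}(\gamma z)-b_\eta(z)$ does not depend on $z$. To the unit
tangent vector at $z$ whose geodesic comes from $\eta$, assign the value
$Q=|\nabla b_\eta(z)|^2$. Then $Q$ is a bounded measurable function on the unit
tangent bundle of $\Gamma\backslash\HH$. Let $\kappa$ be its mean.

We claim that $\kappa>0$. Otherwise $b_\eta$ is constant for almost every
$\eta$. The element $\gamma_0$ of Lemma \ref{lemma:L} preserves both
$\|u_\eta\|_z$ and $\psi(z)$. Since $\bar K>0$, it then preserves
$\Pi(\cdot,\eta)$, and so it fixes $\eta$. This cannot happen for almost every
$\eta$.

By \eqref{eq:norm},
\[ b(z)-b_\eta(z)=\log|\langle\ell,\Phi(z)\rangle|
-\log|\langle u_\eta,\Phi(z)\rangle|+2\bar K\log|z-\eta|. \]
By Lemma \ref{lemma:riesz}, this harmonic function has a finite nontangential
limit at almost every $x$. Its gradient then tends to $0$ along geodesics
ending at $x$. Also, $|\nabla b|^2$ is Lipschitz, because $b$ is harmonic with
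bounded gradient. The geodesic from $\eta$ to $x$, suitably parametrized, is
asymptotic to $s\mapsto x+ie^{-s}$. Hence, for almost every $(\eta,x)$, the
function
\[ f(x,s)=|\nabla b(x+ie^{-s})|^2-\kappa \]
differs by $o(1)$, as $s\to\infty$, from the value of $Q-\kappa$ at time $s$
along that geodesic.

For an integer $R\ge1$ let $f_R(x,s)=R^{-1}\int_s^{s+R}f(x,s')\,ds'$.
Birkhoff's theorem now gives, for almost every $x$,
\begin{equation}\label{eq:birkhoff}
\lim_{T\to\infty}\frac1T\int_0^T|f_R(x,s)|\,ds=\epsilon_R .
\end{equation}
Here $\epsilon_R$ is the $L^1$ norm of the average of $Q-\kappa$ over time $R$
of the geodesic flow. By ergodicity, $\epsilon_R\to0$ as $R\to\infty$.

Fix $t\in\RR$ and a smooth probability density $\chi$ with compact support in
$(0,1)$. Put
\[ \theta=\frac t{\sqrt T},\qquad E(x,s)=e^{i\theta b(x+ie^{-s})},\qquad
\varphi(s)=\int\chi(x)E(x,s)\,dx. \]
In these coordinates $\Delta=e^{-2s}\partial_x^2+\partial_s^2+\partial_s$.
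Since $b$ is harmonic, $\Delta E=-\theta^2|\nabla b|^2E$. Integrate this
identity against $\chi$. After one integration by parts the term in
$\partial_x^2$ is $O(|\theta|e^{-s})$, because $e^{-s}\partial_xb$ is bounded.
Thus
\[ \varphi''+\varphi'=-\kappa\theta^2\varphi-\theta^2\int\chi fE\,dx
+O(|\theta|e^{-s}). \]
We have $\varphi'=O(|\theta|)$ and $\varphi(0)=1+O(|\theta|)$. Integrating from
$0$ to $T'\le T$ gives
\begin{equation}\label{eq:ode}
\varphi(T')=1-\kappa\theta^2\int_0^{T'}\varphi\,ds
-\theta^2\int\chi\int_0^{T'}fE\,ds\,dx+O(|\theta|).
\end{equation}

The function $f$ is bounded and $\partial_sE=O(|\theta|)$. So replacing $f$ by
$f_R$ changes the inner integral by $O(R+|\theta|RT)$, and
\[ \theta^2\sup_{T'\le T}\Big|\int_0^{T'}fE\,ds\Big|
\le\frac{t^2}T\int_0^T|f_R|\,ds+O(R/\sqrt T). \]
Let $T\to\infty$, using \eqref{eq:birkhoff} and dominated convergence in $x$,
and then let $R\to\infty$. We find that the term containing $f$ in
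\eqref{eq:ode} tends to $0$, uniformly in $T'\le T$. Since $\theta^2T=t^2$ is
fixed, Gronwall's inequality gives $\varphi(T)\to e^{-\kappa t^2}$.

By approximation in $L^1$, the same limit holds when $\chi$ is the uniform
density on $[0,1]$. So $b(x+ie^{-T})/\sqrt T$ tends to a centered normal
variable of variance $2\kappa$, and the proposition holds with
$\sigma^2=4\kappa$.
\qed

To pass from Lebesgue measure to fractions, we view Farey fractions as returns
of a horocycle to a section, as in Athreya and Cheung \cite{AC}.

\begin{lemma}\label{lemma:farey}
Let $\mathcal O$ be a $\Gamma$-orbit of primitive vectors, and let
$\mathcal O_N$ be the set of $(p,q)\in\mathcal O$ with $1\le p\le q\le N$.
There is $\delta>0$ with the following property. If the functions
$f_N:\RR\to\CC$ satisfy $|f_N|\le1$ and have Lipschitz constants $o(N^2)$, then
\[ \frac1{N^2}\sum_{(p,q)\in\mathcal O_N}f_N(p/q)
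-\delta\int_0^1f_N(x)\,dx\longrightarrow0. \]
\end{lemma}

\pf
Let $n(g)$ be the number of points of $g\mathcal O$ in the triangle
$\{0\le x_1<x_2\le1\}$. Two vectors in this triangle have determinant less than
$1$ in absolute value, so $n(g)\le1$. The function $n$ is defined on
$\SL_2(\RR)/\Gamma$, is continuous almost everywhere, and has a positive mean
$\delta$.

The number $n(g_{x,N})$ counts the pairs $(p,q)\in\mathcal O$ with $0<q\le N$
and $x\le p/q<x+N^{-2}$. Therefore
\[ \frac1{N^2}\sum_{(p,q)\in\mathcal O_N}f_N(p/q)
=\int_0^1n(g_{x,N})f_N(x)\,dx+o(1). \]
Let $\tau=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$, so that
$\tau^jg_{x,N}=g_{x+jN^{-2},N}$. For fixed $J$, replacing $n(g)$ by
$n_J(g)=J^{-1}\sum_{j=0}^{J-1}n(\tau^jg)$ changes the last integral by $o(1)$.
By equidistribution, $\int_0^1|n_J(g_{x,N})-\delta|\,dx$ converges to the $L^1$
norm of $n_J-\delta$. This norm tends to $0$ as $J\to\infty$, because $\tau$ is
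ergodic.
\qed

\noindent{\bf Proof of Theorem \ref{theo:law}: }
The primitive vectors form finitely many $\Gamma$-orbits. Choose a
representative $e$ in each, and call $\mathcal O=\Gamma e$ \textit{active} if
$\langle\ell,\rho(\gamma)v_e\rangle$ is not identically zero. By Proposition
\ref{prop:coeff}, $\Omega_N$ is contained in the union of the active orbits,
and at least one orbit is active. Fix an active orbit. Lemma \ref{lemma:farey}
with $f_N=1$ gives $|\mathcal O_N|\sim\delta N^2$.

Choose $\alpha\in\SL_2(\ZZ)$ with first column $e$, and $n>0$ with
$\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)
\in\alpha^{-1}\Gamma\alpha$. For each $(p,q)\in\mathcal O_N$ we can then choose
$\gamma\in\Gamma$ with
\[ \gamma\alpha=\begin{pmatrix}p&p'\\q&q'\end{pmatrix},\qquad|q'|\le nq. \]
It follows that $|p'|\le np+1$, so $|\gamma|=O(N)$. Distinct pairs give
distinct elements $\gamma$. Moreover
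\[ \gamma\alpha i=\frac pq-\frac1{q^2}\cdot\frac1{i+q'/q}, \]
so $\gamma i$ is within distance $O(1+\log(N/q))$ of $p/q+iN^{-2}$.

At most $\epsilon^2N^2$ of the pairs have $q<\epsilon N$, and $U$ is Lipschitz.
Propositions \ref{prop:coeff} and \ref{prop:tight} therefore show two things
about a uniform $(p,q)\in\mathcal O_N$. With probability tending to $1$ we have
$D(p,q)\ne0$. And the difference
\[ \log D(p,q)-U(p/q+iN^{-2}) \]
is bounded in probability.

Now apply Lemma \ref{lemma:farey} to
\[ f_N(x)=\exp\Big(it\,\frac{U(x+iN^{-2})-\Lambda\log N}
{\sigma\sqrt{\log N}}\Big), \]
whose Lipschitz constant is $O(N^2/\sqrt{\log N})$. By Proposition
\ref{prop:clt}, the mean of $f_N(p/q)$ over $\mathcal O_N$ tends to
$e^{-t^2/2}$. This proves the limit law on $\mathcal O_N$. The constants
$\Lambda$ and $\sigma$ do not depend on the orbit, so we may sum over the
active orbits. We saw in Section \ref{sect:double} that $\Lambda$ is positive
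and rational.
\qed

\section{Boards}\label{sect:boards}

In \cite{ST}, the matrix of a board is formed from its own squares rather than
from its interior lattice points. We finish with this convention, allowing any
number of holes. For a region $R$, let $B_R$ be the black-to-white matrix of
the set of centers of its squares, translated into $\ZZ^2$.

Draw both diagonals of every white square. Join each of the resulting triangles
to the black square across its hypotenuse. If there is no such square, push the
triangle onto its legs. This is a deformation retraction of $R$ onto a complex
satisfying the hypotheses of Lemma \ref{lemma:complex}. The exact sequence of
Theorem \ref{theo:coker} therefore holds for $B_R$, with $H_1(R)$ in the middle
and with the following graph $X$. Its vertices are the lattice points of
$\partial R$. Its edges are the sides of black squares lying in $\partial R$,
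and the diagonal chords of $R$ running through white squares. A vertex which is
not a corner lies on exactly one edge of each kind.

For $h=0$ we recover the results of \cite{DT,ST} on the determinant and the
cokernel of a board. For the ring of ten squares around a $1\times2$ hole, $X$
retracts to a circle winding twice around the hole, and indeed $|\det B_R|=2$.

The size of $B_R$ can be exponential in the length of the list of corners of
$R$. We describe its Smith form by its dimensions, its rank, and its entries
greater than $1$, of which there are at most $h$.

\begin{theo}\label{theo:algo}
Let $R\subset[0,N]^2$ be a region with $n$ corners, given by its boundary
polygons. The Smith form of $B_R$ can be computed in time polynomial in $n$ and
$\log N$. So can the parity of the number of domino tilings of $R$ and, when
$B_R$ is square, $|\det B_R|$.
\end{theo}

\pf
We use the weighted orbit counting algorithm of Agol, Hass and Thurston
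\cite{AHT}. Its input consists of $k$ isometries between subintervals of
$\{1,\dots,M\}$, and a weight function with values in $\ZZ_{\ge0}^d$ which is
constant on each of $m$ intervals and has total weight $W$. It lists the
weights of the orbits, with multiplicities, in time polynomial in $k$, $m$,
$d$, $\log M$ and $\log W$.

Draw the diagonal chords issuing from the corners of $R$. For each slope they
cut $R$ into $O(n)$ trapezoids and triangles. The oriented edges of $X$
therefore fall into $O(n)$ families of parallel edges. In each family the
initial points form a progression of step $2$ along a side of $R$, and so do
the terminal points. We place every oriented edge incident to a corner in a
family by itself.

Number the oriented edges consecutively, family by family. An oriented edge
which does not end at a corner has a successor, the other edge leaving its
endpoint. The successor map is given by $O(n^2)$ isometries between intervals.

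Choose a base point in $R$, and a polygonal path from it to an endpoint of each
side. Assign every vertex of $X$ to a side containing it, and join it to the
base point along that side and the chosen path. Each oriented edge then closes
up to a loop. Its \textit{label} is the class of this loop in $H_1(R)=\ZZ^h$,
which we compute as a vector of winding numbers. The edges of a family slide
into one another inside $R$, so they have the same label. The class of a closed
path in $X$ is the sum of the labels of its edges.

As weights, take the positive and negative parts of the label, together with an
indicator coordinate for each of the $O(n)$ oriented edges incident to a
corner. The orbits of the successor map are the paths from corner to corner and
the circles avoiding the corners, each appearing once in each direction. The
algorithm returns the endpoints and the total label of each path. It also
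returns the classes of the circles, with multiplicities.

We now have an explicit labeled graph on the $n$ corners, and a list of
circles. From these we read off the number $c$ of components of $X$, and
generators of the image $I$ of $H_1(X)$ in $\ZZ^h$. By the exact sequence,
\[ \coker B_R^T\cong\ZZ^h/I\oplus\ZZ^{c-1}. \]
The structure of $\ZZ^h/I$ is computed in polynomial time by the algorithm of
Kannan and Bachem \cite{KB}. The numbers of black and white squares are found
by cutting $R$ into $O(n)$ rectangles. These data determine the Smith form, and
hence $|\det B_R|$. Finally, the number of tilings is zero if $B_R$ is not
square, and is congruent to $\det B_R$ modulo $2$ if it is.
\qed

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass and W. Thurston,
\textit{The computational complexity of knot genus and spanning area},
Trans. Amer. Math. Soc. 358 (2006), 3821--3850.

\bibitem{AF} H. Al-Saqban and G. Forni,
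\textit{A central limit theorem for the Kontsevich--Zorich cocycle},
arXiv:2207.11760.

\bibitem{AC} J. S. Athreya and Y. Cheung,
\textit{A Poincar\'e section for the horocycle flow on the space of lattices},
Int. Math. Res. Not. (2014), 2643--2690.

\bibitem{BV} V. Baladi and B. Vall\'ee,
\textit{Euclidean algorithms are Gaussian},
J. Number Theory 110 (2005), 331--386.

\bibitem{BL} G. T. Barkley and R. I. Liu,
\textit{Channels, billiards, and perfect matching 2-divisibility},
arXiv:1911.08102.

\bibitem{DT} P. A. Deift and C. Tomei,
\textit{On the determinant of the adjacency matrix for a planar sublattice},
J. Combin. Theory Ser. B 35 (1983), 278--289.

\bibitem{DHL} V. Delecroix, P. Hubert and S. Leli\`evre,
\textit{Diffusion for the periodic wind-tree model},
Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 1085--1110.

\bibitem{EKZ} A. Eskin, M. Kontsevich and A. Zorich,
\textit{Sum of Lyapunov exponents of the Hodge bundle with respect to the
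Teichm\"uller geodesic flow},
Publ. Math. IH\'ES 120 (2014), 207--333.

\bibitem{EM} A. Eskin and C. McMullen,
\textit{Mixing, counting, and equidistribution in Lie groups},
Duke Math. J. 71 (1993), 181--209.

\bibitem{Fo} G. Forni,
\textit{Deviation of ergodic averages for area-preserving flows on surfaces of
higher genus},
Ann. of Math. 155 (2002), 1--103.

\bibitem{He} D. J. Hemmer,
\textit{Billiard orbits in Young diagrams: medial links, bicycle spaces, and
domino tilings},
arXiv:2609.16533.

\bibitem{KKN} Y. Kamio, J. Koizumi and T. Nakazawa,
\textit{Quadratic residues and domino tilings},
arXiv:2311.13597.

\bibitem{KB} R. Kannan and A. Bachem,
\textit{Polynomial algorithms for computing the Smith and Hermite normal forms
of an integer matrix},
SIAM J. Comput. 8 (1979), 499--507.

\bibitem{Ko} M. Kontsevich,
\textit{Lyapunov exponents and Hodge theory},
in The Mathematical Beauty of Physics, World Scientific, 1997, 318--332.

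\bibitem{Ma} N. G. Makarov,
\textit{On the distortion of boundary sets under conformal mappings},
Proc. London Math. Soc. 51 (1985), 369--384.

\bibitem{STo} N. C. Saldanha and C. Tomei,
\textit{An overview of domino and lozenge tilings},
arXiv:math/9801111.

\bibitem{ST} N. C. Saldanha and C. Tomei,
\textit{Arithmetic properties of the adjacency matrix of quadriculated disks},
arXiv preprint, 2001.

\bibitem{TV} C. Tomei and T. Vieira,
\textit{The kernel of the adjacency matrix of a rectangular mesh},
arXiv:math/0201211.

\end{thebibliography}

\end{document}
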